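# Local stationary spectra of internal waves with the Garrett–Munk exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic equation for long internal waves is studied on horizontally isotropic spectra with the vertical scaling of a constant energy flux and an arbitrary dependence on frequency. Exact stationary solutions with a convergent collision integral are shown to exist. Every finite-energy stationary solution in this class is a line spectrum on the harmonics of one frequency, and its envelope approaches the Garrett–Munk law $m^{-2}\omega^{-2}$. For non-hydrostatic waves, a solution with two lines is found explicitly and shown to be a direct cascade.

*Introduction.*— Observations of internal waves in the deep ocean are summarized by the Garrett–Munk (GM) spectrum [1]. For large vertical wavenumber $m$, and frequency $\omega$ well above the inertial frequency, its standard form is

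$$E(\omega,m)\propto m^{-2}\omega^{-2}.\tag{1}$$

Lvov and Tabak [2] derived a kinetic equation for hydrostatic, non-rotating waves. From it they obtained the action spectrum $n=k^{-7/2}|m|^{-1/2}$, where $k$ is the horizontal wavenumber. This spectrum, found earlier in [3], has frequency exponent $-3/2$ instead of $-2$. It is also nonlocal: the collision integral diverges on it [4].

The best known replacement is $n=k^{-3.69}$ [4,5]. It is local, but it was located numerically and has neither the exponents (1) nor the scaling of a constant flux. The spectrum $k^{-3}|m|^{-1}$ of [6] solves only a diffusion approximation. These predictions are reviewed in [7]. Labarre et al. [8] noted that a constant flux fixes only the overall degree $-4$ of $n$, and left open whether any angular profile gives a local solution. In two dimensions, Shavit, Bühler and Shatah [9] found the profile (1) numerically, using a frequency cutoff or weak rotation.

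Here we answer this question for the three-dimensional equation of [2], within the class of finite-energy profiles that depend only on frequency. In units where $\omega=k/|m|$, let

$$n=k^{-4}g(\omega),\qquad E(\omega,m)\propto m^{-2}\omega^{-2}g(\omega).\tag{2}$$

The profile $g\ge0$ may be any function or measure on $(0,\infty)$ with finite energy per unit vertical wavenumber,

$$\mathcal E=\int\omega^{-2}\,dg<\infty .\tag{3}$$

**Theorem.** *(i) Every nonzero stationary solution of the form (2), (3) is a line spectrum,*

$$g=\omega_*\sum_{j\ge1}g_j\,\delta(\omega-j\omega_*),\qquad g_j>0,\qquad g_j=g_\infty+O(j^{-s}),\tag{4}$$

*with $g_\infty>0$, for every $s<1$.*

*(ii) Every such solution is local: its collision integral converges absolutely. Its energy flux through $|m|=\mathrm{const}$ is finite and independent of $m$.*

*(iii) A solution exists for every $\omega_*>0$ and $g_\infty>0$.*

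Thus no continuous profile of finite energy is stationary, and the GM frequency exponent is forced by the equation. Dilating one solution so that $\omega_*\to0$ at fixed $g_\infty$ gives (1) itself as a weak limit of exact local solutions.

The reduction to an equation for $g$ follows the idea of [8–10]. Concave test functions are used as in the isotropic theory [11].

*Kinetic equation and pair kernel.*— With $\mathbf p=(\mathbf k,m)$, the weak form of the equation of [2] is

$$\frac{d}{dt}\int\varphi n\,d\mathbf p=\pi\int|V|^2(n_1n_2-n_0n_1-n_0n_2)(\varphi_0-\varphi_1-\varphi_2)\,\delta_{\mathbf p_0-\mathbf p_1-\mathbf p_2}\,\delta_{\omega_0-\omega_1-\omega_2}\,d\mathbf p_{012},\tag{5}$$

where $|V|^2=\omega_0\omega_1\omega_2\Gamma^2$ and

$$\Gamma=|m_0|\,\hat{\mathbf k}_1\!\cdot\hat{\mathbf k}_2+|m_1|\,\hat{\mathbf k}_0\!\cdot\hat{\mathbf k}_2+|m_2|\,\hat{\mathbf k}_0\!\cdot\hat{\mathbf k}_1 .$$

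Take $\varphi=\phi(\omega)h(|m|)$, with $\phi$ and $h$ smooth and compactly supported in $(0,\infty)$. Discard triads containing a frequency below $\epsilon$. Insert a factor $\chi(\omega_0/\Omega)$, where $\chi$ is smooth and decreases from $1$ near zero to $0$ at large argument. We call $n$ *stationary* if the right side of (5) tends to zero as $\epsilon\to0$ and then $\Omega\to\infty$. This holds whenever the collision integral converges absolutely and vanishes.

Each product in (5) involves two waves $\mathbf p,\mathbf q$, with frequencies $\omega\ge\beta$. The third wave is $\mathbf p'=\mathbf p-\mathbf q$ (decay) or $\mathbf p'=\mathbf p+\mathbf q$ (merging). Put $t=\beta/\omega$ for decay and $t=-\beta/\omega$ for merging. With $\mu=|m|$, write

$$m'=(1+y)m,\qquad \mathbf k'=\omega\mu(\hat{\mathbf k}-ty\,\mathbf e),\qquad \mathbf e=\mathrm{sgn}(y)\,\hat{\mathbf k}_q,\qquad c=\hat{\mathbf k}\cdot\mathbf e=\cos\theta .$$

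The resonance condition $\omega'=(1-t)\omega$ becomes

$$P(y)\equiv(1-2t)y^2+2by-t(2-t)=0,\qquad b=(1-t)^2+tc .$$

At a root, $u=(1-2t)y+b$ satisfies $t(2-t)/y=b+u$ and $u=\pm\sqrt D$, where

$$D=b^2+t(1-2t)(2-t)=(1-t)^2(c+t)^2+(1-2t)\sin^2\theta .$$

Since $d\mathbf p=\omega m^2\,d\omega\,dm\,d\theta_p$, the product $n_{\mathbf p}n_{\mathbf q}$ enters (5) with weight

$$2\beta^{-4}w^2\,\delta(P)\,dy\,d\theta\,d\theta_p\,\frac{d\mu}{\mu}\,dg(\omega)\,dg(\beta).$$

Here $w=\pm t(1-t)(1+y)\Gamma/(\mu y)$, that is,

$$w=\frac ty\left[c-ty+(1-t)(1+y)^2c+y(1-tcy)\right].$$

Substituting the expressions for $y$ and $1/y$ in terms of $u$ gives

$$w_\pm=(1-t)U\pm(1+t)c\sqrt D,\qquad U=(c+t)(1+tc).$$

Integration over $y$ and $\theta$ therefore yields $\beta^{-4}\psi(t)$, where

$$\psi(t)=4\int_{0<\theta<\pi,\ D>0}\left[\frac{(1-t)^2U^2}{\sqrt D}+(1+t)^2c^2\sqrt D\right]d\theta .\tag{6}$$

Note that $\psi(1)=0$. At $t=1/2$ only the root $u=b$ exists, with $w=4b^2$, so $\psi(1/2)$ is positive and smaller than (6).

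The integral $\int h\,d\mu/\mu$ is the same for all three waves and factors out. Apart from the cutoffs, (5) is then a constant multiple of $\iint' K_\phi\,dg\,dg$. The prime denotes the region $\beta\le\omega$, with weight $1/2$ on the diagonal. With $t=\beta/\omega$ and $\phi(0)=0$, the kernel is

$$K_\phi=\beta^{-4}\Big\{\psi(t)\big[\phi(\omega+\beta)-2\phi(\omega)+\phi(\omega-\beta)\big]+\sigma(t)\big[\phi(\omega+\beta)-\phi(\omega)-\phi(\beta)\big]\Big\},\tag{7}$$

where $\sigma(t)=\psi(-t)-\psi(t)$.

*Merging outweighs decay.*— The argument rests on the sign of $\sigma$.

**Lemma.** *The function $\psi$ is bounded and positive on $[-1,1)$, and $\psi(t)=4\pi+O(t^2)$. Moreover, $\sigma(t)\asymp t^3$ on $(0,1]$.*

*Proof.* Positivity follows from (6). Boundedness for $t\le1/2$ follows from $\sqrt D\ge(1-t)|c+t|$; the remaining range is covered by (9) below.

For $|t|<1$, substitute $(c+t,\sin\theta)=r(\xi,\zeta)$, with $\xi=\cos\vartheta$ and $\zeta=\sin\vartheta$. Put

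$$S=\sqrt{1-t^2\zeta^2},\qquad T_t=\sqrt{(1-t)^2-t^2\zeta^2}.$$

Then

$$r=S+t\xi,\qquad d\theta=\frac{r\,d\vartheta}{S},\qquad U=r^2\xi S,\qquad \sqrt D=rT_t,$$

and $rc=\xi(1-2t^2\zeta^2)+tS(2\xi^2-1)$. Keeping the part even in $\xi$, we obtain

$$\psi(t)=8\int_0^{\pi/2}\left[\frac{(1-t)^2A}{T_t}+(1+t)^2BT_t\right]d\vartheta ,\tag{8}$$

restricted to real $T_t$, where

$$A=\xi^2S\,(S^4+6t^2\xi^2S^2+t^4\xi^4),\qquad SB=\xi^2(1-2t^2\zeta^2)^2+t^2S^2(2\xi^2-1)^2 .$$

Both $A$ and $B$ are even in $t$ and equal $\xi^2+O(t^2)$. Hence $\psi$ is analytic near zero, $\psi=4\pi+O(t^2)$, and the odd function $\sigma$ is $O(t^3)$. It remains to bound $\sigma$ from below.

First let $0<t\le0.48$. From (8),

$$\sigma=8\int_0^{\pi/2}\Delta\left[\frac{A}{T_tT_{-t}}-B\right]d\vartheta,\qquad \Delta=(1+t)^2T_t-(1-t)^2T_{-t}.$$

We have

$$(1+t)^4T_t^2-(1-t)^4T_{-t}^2\ge4t(1-4t^2-t^4),$$

so $\Delta\gtrsim t$ in this range. Since $T_tT_{-t}\le S^2$ and $0\le1-2t^2\zeta^2\le S^2$, the bracket is at least $t^2S(2\xi^4+4\xi^2-1)$. This polynomial has mean $7/4$. Both it and $S\Delta$ increase with $\xi$, so Chebyshev's integral inequality gives

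$$\sigma\ge14t^2\int_0^{\pi/2}S\Delta\,d\vartheta\gtrsim t^3 .$$

Now let $0.48\le t\le1$. We use $A\le\xi^2+(6t^2+t^4)\xi^4$, together with

$$\int\frac{(1-t)\xi^2}{T_t}\,d\vartheta\le1.12,\qquad\int\frac{(1-t)\xi^4}{T_t}\,d\vartheta\le0.86 .$$

For $t\le1/2$ these follow from $T_t\ge(1-t)\xi$. For $t>1/2$, set $\kappa=(1-t)/t$ and $\zeta=\kappa\sin\alpha$. The integrals become $\kappa\int_0^{\pi/2}\xi\,d\alpha$ and $\kappa\int_0^{\pi/2}\xi^3\,d\alpha$. They are at most $\frac\pi2\kappa(1-\kappa^2/2)^{1/2}$ and $\frac\pi2\kappa(1-\kappa^2/2)$, which gives the stated bounds.

For the second term of (6), use $\sqrt D\le(1-t)r$ and the Cauchy–Schwarz inequality. Its integral is at most $\frac\pi2(1+t)^2(1-t)\sqrt{1+t^2}$, which decreases on this range and is below $2$ at $t=0.48$. Thus

$$\tfrac14\psi(t)\le1.04\,\big[1.12+0.86\,(6t^2+t^4)\big]+2.\tag{9}$$

At $-t$ we have $(1+t)|c-t|\le\sqrt D\le(1+t)^2$. Since $\int_0^\pi c^2|c-t|\,d\theta\ge4/3$, formula (6) gives

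$$\tfrac14\psi(-t)\ge\tfrac\pi2(1+t^2)^2+\tfrac{19\pi}{8}t^2+\tfrac43(1-t)^2(1+t).$$

Subtracting (9), we find $\sigma/4\ge-0.27-1.34t+3.9t^2+1.33t^3$. This polynomial is increasing on the range and exceeds $0.1$ at $t=0.48$. ∎

*Stationary spectra are line spectra.*— Let $\|\phi\|=\sup(|\phi|+\omega^2|\phi''|)$. By the Lemma,

$$|K_\phi|\lesssim\|\phi\|\,\beta^{-2}\omega^{-2},\tag{10}$$

which is integrable by (3).

We now remove the cutoffs. For $t>1/2$, each term of (7) obeys (10) separately. For $t\le1/2$, $\beta>\epsilon$ and large $\Omega$, the truncated kernel is

$$\chi\!\left(\tfrac{\omega+\beta}{\Omega}\right)K_\phi+\beta^{-4}\psi(t)\phi(\beta)\left[\chi\!\left(\tfrac{\omega}{\Omega}\right)-\chi\!\left(\tfrac{\omega+\beta}{\Omega}\right)\right].$$

The last term is supported on $\omega\asymp\Omega$, where it equals

$$-4\pi\beta^{-3}\phi(\beta)\,\chi'(\omega/\Omega)/\Omega+O(\Omega^{-2}).$$

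By (3), the error integrates to $o(1)$. A nonzero $g$ is therefore stationary exactly when $-\Omega^{-1}\int\chi'(\omega/\Omega)\,dg$ has a limit $g_\infty$ and

$$\iint{}'K_\phi\,dg\,dg+\lambda\int\phi\,\omega^{-3}dg=0,\qquad\lambda=4\pi g_\infty .\tag{11}$$

The second term is the energy returned to low frequencies from arbitrarily high ones by induced diffusion [12]. In this section and the next we use only (3) and (11), with some constant $\lambda\ge0$.

By (10), dominated convergence and monotone convergence, (11) extends to all $\phi\ge0$ with $\|\phi\|<\infty$. Put $\mathcal A(L)=\int_{(0,L]}\omega^{-3}dg$. The choice $\phi=1$ gives the balance of wave action,

$$\lambda\,\mathcal A(\infty)=\iint{}'\beta^{-4}\sigma(t)\,dg\,dg .$$

The right side is finite and strictly positive. Hence $\lambda>0$ and $\mathcal A(\infty)<\infty$.

Next take $0\le\phi\le1$, equal to $1$ on $(0,L]$ and to $0$ beyond $2L$, with $\|\phi\|\lesssim1$. If $\beta\ge2L$, then $K_\phi\ge0$. If $\beta<2L$, then $|K_\phi|\lesssim L^2\beta^{-3}\omega^{-3}$. This follows from (10) when $\omega\le4L$, and from $\sigma\lesssim t^3$ when $\omega>4L$. Therefore

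$$\lambda\,\mathcal A(L)\lesssim L^2\mathcal A(2L)\,\mathcal A(\infty).$$

For small $L$ this gives $\mathcal A(L)\le\mathcal A(2L)/4$. Thus $\mathcal A(L)=O(L^2)$ and $\int\omega^{-4}dg<\infty$.

Gains and losses can now be separated, and (11) reads $G=\gamma g$. The measure $G\ge0$ collects the gains at the frequencies $\omega\pm\beta$. The loss rate is

$$\gamma(x)=\int_{\beta<x}\frac{\psi(-\beta/x)+\psi(\beta/x)}{\beta^4}\,dg(\beta)+\frac1{x^4}\int_{\omega\ge x}\sigma(x/\omega)\,dg(\omega)-\frac{\lambda}{x^3}.\tag{12}$$

As $x\to0$, the first two terms are $O(1)$ and $O(1/x)$. So $\gamma<0$ near zero, and $g$ must vanish there.

Because $\psi>0$, the support of $G$ contains all sums and positive differences of points in the support of $g$. Since $G=\gamma g$, the support of $g$ contains them too. A closed set with this property and with least element $\omega_*>0$ is exactly $\{\omega_*,2\omega_*,\dots\}$.

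*The Garrett–Munk envelope and locality.*— Rescale so that $\omega_*=1$. The test function $\phi=\min(\omega,L)$, with integer $L$ and smoothed between lattice points, gives

$$\sum_{j\le i}{}'\,\frac{g_jg_i}{j^4}\Big[\psi(j/i)\,(j-|i-L|)_++\sigma(j/i)\,H_L(i,j)\Big]=\lambda\sum_j\frac{\min(j,L)}{j^3}\,g_j .\tag{13}$$

Here $H_L=\phi(i)+\phi(j)-\phi(i+j)$ lies in $[0,j]$ and vanishes when $i+j\le L$. All terms are nonnegative. The term $(i,j)=(L,1)$ gives $g_1g_L\psi(1/L)\le\lambda\mathcal E$ for $L\ge2$, so the $g_j$ are bounded.

Set $g_i=0$ for $i\le0$, and define

$$a_i=g_{i+1}-g_i,\qquad W(x)=4\pi\sum_jj^{-4}g_j\,(j-|x|)_+ .$$

Apply (11) to $\phi=1_{\omega>L}$. The second difference in (7) is then $1_{L-j<i\le L}-1_{L<i\le L+j}$. If $\psi$ is replaced by $4\pi$ and $i$ is unrestricted, its contribution is $-(W*a)(L)$. The other contributions are small:

- For $j\le L/4$, only $O(j)$ values of $i$ occur. The errors from $\psi-4\pi$ and from $\sigma$ total $O(\sum_{j\le L/4}j^{-1}L^{-2})$.
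- The terms with $j>L/4$ are $O(L^{-2})$, as is the term containing $\lambda$.

Hence $(W*a)(L)=O(L^{-2}\ln L)$ as $L\to+\infty$. As $L\to-\infty$ it is $O(L^{-2})$, because $W(x+1)-W(x)=O(|x|^{-3})$.

Thus $W*a$ and $W=O(x^{-2})$ both lie in the convolution algebra $\ell^1(\mathbb Z,(1+|x|)^s)$, for $0\le s<1$. By the weighted Wiener lemma [13], an element of this algebra is invertible if its Fourier series has no zero. Here

$$\widehat W(\theta)=4\pi\sum_j\frac{g_j}{j^4}\,\frac{\sin^2(j\theta/2)}{\sin^2(\theta/2)}\ge4\pi g_1>0 .$$

Since $a$ is bounded, $a=W^{-1}*(W*a)$, and so

$$\sum_jj^s\,|g_{j+1}-g_j|<\infty .\tag{14}$$

In particular, $g_j$ converges at the rate stated in (4). Now let $L\to\infty$ in (13). The terms containing $\sigma$ are $O(1/L)$, and dominated convergence gives $4\pi\mathcal E\lim g_j=\lambda\mathcal E$. Thus $\lim g_j=\lambda/4\pi>0$, which proves (i).

For (ii), consider the triads with frequencies $(j,i,i+j)$, where $j\le i$. Label their waves by frequency, take $\mathbf p$ to be the wave $i+j$, and put $t=j/(i+j)$. The integrand is bounded by

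$$n_j\,|n_i-n_{i+j}|+n_in_{i+j}.$$

The last product integrates to $O(i^{-4})$. For small $t$, the two roots behave as follows:

- On the first, $y=t+O(t^2)$ and $k'/k=1+O(t^2)$.
- On the second, $y=-2+O(t)$, $k'/k=1+O(t)$ and $w^2=O(t^2)$.

For $t$ bounded away from zero, each product separately integrates to $O(j^{-4})$. In all cases, the integral of the absolute value over these triads satisfies

$$I_{ij}\lesssim j^{-4}\left(|g_{i+j}-g_i|+j^2/i^2\right).\tag{15}$$

By (14), this is summable in $i$. The collision integral therefore converges absolutely on every line. It has no terms off the lines.

The energy flux is obtained from $\varphi=\omega\,1_{|m|>M}$. Integration over $\mu$ replaces $\varphi_1+\varphi_2-\varphi_0$ by

$$\Lambda=\omega_1\ln|m_1/m_0|+\omega_2\ln|m_2/m_0|,\tag{16}$$

which does not contain $M$.

For $i>j$ we have $t\lesssim|y|\lesssim(1-2t)^{-1}\le2i$. Also, $|1+y|$ is bounded below and equals $1+O(t)$ for small $t$. Both terms of (16) are thus $O(j\ln2i)$, and $\sum I_{ij}\,j\ln2i$ converges by (14) and (15). For $i=j$ we have $y=3/(8b)$. The weight $w^2/|b|=16|b|^3$ absorbs the logarithm, and the contribution is $O(j^{-3})$. This proves (ii).

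*Existence.*— Keep only the lines $1\le l\le J$. Let $Q_l(g)$ be the first term of (11), with $\phi$ the indicator of line $l$. We have $K_\phi=0$ for $\phi=\omega$, and setting $\phi=0$ beyond $J$ only removes gains. Therefore

$$\lambda(g)\equiv-\sum_{l\le J}l\,Q_l(g)\ge0 .$$

On the simplex $\{g\ge0,\ \sum l^{-2}g_l=1\}$, define, for $\eta>0$,

$$v_l=l^3Q_l+\lambda(g)\,g_l+\eta\,(\delta_{l1}-g_l).$$

Then $\sum l^{-2}v_l=0$ and $v_l\ge-\mathrm{const}\cdot g_l$. For small $\tau$, the map $g\mapsto g+\tau v$ sends the simplex into itself, and Brouwer's theorem gives a zero of $v$.

The equation $v_1=0$ forces $g_1>0$ and $\lambda\le\sum_i\sigma(1/i)g_i+\eta$. Letting $\eta\to0$ along a subsequence, we obtain $g\ne0$ with

$$Q_l+\lambda l^{-3}g_l=0\quad(l\le J),\qquad\lambda\lesssim\mathcal A\equiv\sum_l l^{-3}g_l .\tag{17}$$

Here and below, the constants do not depend on $J$.

Since truncation only removes gains, (13) holds with "$\le$". For $L=1$ we have $H_1=1$, and the Lemma gives

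$$\sum_{j\le i}j^{-1}i^{-3}g_jg_i\lesssim\lambda\mathcal A .$$

Put $R_L=\sum_{j\ge L}j^{-3}g_j$. Keeping only the terms with $j\ge L$, we get $L^2R_L^2\lesssim\lambda\mathcal A$. In particular $\lambda>0$. Divide $g$ by $\lambda$, so that $\lambda=1$. Together with (17), this yields

$$\mathcal A\asymp1,\qquad R_L\lesssim1/L .$$

Consequently $g_{j_0}\gtrsim1$ for some $j_0\lesssim1$.

For large $L$, the term $(i,j)=(L,j_0)$ of (13) now gives

$$g_L\lesssim\sum_{j<L}j^{-2}g_j+LR_L\lesssim1+\sum_{j<L}j^{-2}g_j .$$

For bounded $L$, we have $g_L\le L^3\mathcal A\lesssim1$. The discrete Gronwall inequality then bounds all $g_L$, uniformly in $J$.

Let $J\to\infty$ along a diagonal subsequence with $j_0$ fixed. By (10), the limit is a nonzero bounded solution of (11) with $\lambda=1$. By the two preceding sections, it has the form (4) with $g_\infty=\lambda/4\pi$. It is therefore a stationary solution of (5). Rescaling its amplitude and frequency gives any $\omega_*$ and $g_\infty$, which proves (iii).

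*A direct cascade beyond the hydrostatic limit.*— Without the hydrostatic approximation, $\omega=k/|\mathbf p|$ in units of the buoyancy frequency. The kinetic equation keeps the form (5) [8], with

$$V\propto\sqrt{\frac{\omega_1\omega_2}{\omega_0}}\Big[(\mathbf e_1\!\cdot\mathbf p_2)(1+\mathbf e_0\!\cdot\mathbf e_2)+(\mathbf e_2\!\cdot\mathbf p_1)(1+\mathbf e_0\!\cdot\mathbf e_1)\Big],$$

where $\mathbf e=(-\mathrm{sgn}(m)\sqrt{1-\omega^2}\,\hat{\mathbf k},\ \omega)$. For $1/3<\omega_*<1/2$, take

$$n=|m|^{-4}\big[F_1\,\delta(\omega-\omega_*)+F_2\,\delta(\omega-2\omega_*)\big].\tag{18}$$

Only triads with frequencies $(2\omega_*,\omega_*,\omega_*)$ occur. Let $\varrho>1$ be the value of $k/|m|$ on the upper line divided by its value on the lower line. Up to scale and relabeling, the triads are

$$(m_0,m_1,m_2)=(1,\,1+y,\,-y),\qquad y\ge y_0=(\varrho-1)/2 .$$

The cosine law gives

$$Z\equiv1+\hat{\mathbf k}_1\!\cdot\hat{\mathbf k}_2=\frac{\varrho^2-1}{2y(1+y)} .$$

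Since $\mathbf e_1\cdot\mathbf p_2=-\omega_*yZ$ and $\mathbf e_2\cdot\mathbf p_1=\omega_*(1+y)Z$, we have $V=O(1/y)$. At $y=y_0$ the horizontal wavevectors are parallel, so $\mathbf e_0\cdot\mathbf e_1>\mathbf e_0\cdot\mathbf e_2$ and $V\ne0$.

Angular integration divides by the area of the horizontal triangle, which is proportional to $\sqrt{(1+2y)^2-\varrho^2}$. The net decay rate is therefore proportional to $F_1(F_2Y-F_1)\,d\nu$, where

$$Y=y^4+(1+y)^4,\qquad d\nu\propto\frac{V^2\,dy}{y^2(1+y)^2\sqrt{(1+2y)^2-\varrho^2}} .$$

The density of $\nu$ is integrable at $y_0$ and is $O(y^{-7})$ at infinity, so all the integrals converge absolutely. Normalize $\nu$ to unit mass. Then (18) is stationary exactly when

$$F_1/F_2=\int Y\,d\nu .$$

By (16), the flux toward large $|m|$ is a positive multiple of the covariance of $Y$ and $\ln[y(1+y)]$ under $\nu$. Both functions are strictly increasing, so this flux is strictly positive.

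*Conclusion.*— The kinetic equation of [2] has exact local stationary solutions whose envelope has the GM exponents. Among finite-energy spectra of the form (2), line spectra with this envelope are the only stationary solutions. The non-hydrostatic equation has an explicit local solution carrying a direct cascade.

Several questions remain open. For the hydrostatic solutions we have not proved uniqueness, determined the sign of the flux, or excluded that the flux vanishes. The rate (12) is negative at low frequency, so a weak disturbance far below $\omega_*$ initially grows. This is consistent with the accumulation of energy at low frequency in the simulations of [7]. It suggests that the solutions belong to monochromatic forcing, whose harmonics the equation preserves, rather than to broadband forcing. Finally, the results concern the kinetic equation with exact resonances. The function $\psi$ jumps at $t=1/2$, and we make no claim about lines of finite width, about rotation, or about the validity of the kinetic closure on line spectra.

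---

[1] C. Garrett and W. Munk, Annu. Rev. Fluid Mech. **11**, 339 (1979); J. L. Cairns and G. O. Williams, J. Geophys. Res. **81**, 1943 (1976).

[2] Y. V. Lvov and E. G. Tabak, Phys. Rev. Lett. **87**, 168501 (2001).

[3] E. N. Pelinovsky and M. A. Raevsky, Izv. Atmos. Ocean. Phys. **13**, 187 (1977).

[4] Y. V. Lvov, K. L. Polzin, E. G. Tabak and N. Yokoyama, J. Phys. Oceanogr. **40**, 2605 (2010).

[5] G. Dematteis and Y. V. Lvov, J. Fluid Mech. **915**, A129 (2021).

[6] N. Lanchon and P.-P. Cortet, Phys. Rev. Lett. **131**, 264001 (2023).

[7] V. Labarre, G. Krstulovic and S. Nazarenko, arXiv:2612.25467.

[8] V. Labarre, N. Lanchon, P.-P. Cortet, G. Krstulovic and S. Nazarenko, J. Fluid Mech. (2024), arXiv:2311.14370, Eqs. (2.11), (3.10), (3.18) and (3.19).

[9] M. Shavit, O. Bühler and J. Shatah, arXiv:2306.03986, arXiv:2406.06010 and arXiv:2601.01476.

[10] A. M. Balk, Physica D **139**, 137 (2000).

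[11] A. H. M. Kierkels and J. J. L. Velázquez, arXiv:1410.2073; A. Soffer and M.-B. Tran, arXiv:1811.06951.

[12] C. H. McComas and F. P. Bretherton, J. Geophys. Res. **82**, 1397 (1977).

[13] I. Gelfand, D. Raikov and G. Shilov, *Commutative Normed Rings* (Chelsea, 1964).
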